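\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{font=\upshape}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\op}{\mathrm{op}}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}

\title{Centrally infinite division rings with prescribed abelian maximal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
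We construct centrally infinite division rings $D$ for which $D^\times$ has an abelian maximal subgroup, with both the center and the subgroup prescribed. Let $F$ be algebraically closed in a field $K$ that cannot be generated over $F$ by fewer than $|K|$ elements. Then $K^\times$ is maximal in $D^\times$ for some centrally infinite division ring $D$ with center $F$, and $D^\times/F^\times$ is simple. Both conditions are necessary when $K$ is uncountable and separable over $F$. In particular, every division ring embeds in such a ring with the same center, and the multiplicative group of every uncountable field occurs. The proof uses Cohn's field coproducts, linear algebra over the tensor square of a division ring, and formal deformations.
\end{abstract}

\section{Introduction}

According to a conjecture of Akbari, Mahdavi-Hezavehi, and Mahmudi \cite[Conjecture~2]{AMM}, no maximal subgroup of the multiplicative group of a noncommutative division ring should be nilpotent. The abelian case is Conjecture~C of Akbari et al.\ \cite{AEMSG}. Khanh \cite[Theorem~1.1]{Khanh} recently refuted both with a division algebra $D$ of degree $6$ over a particular algebraic extension of $\mathbb Q$. It has a maximal subfield $K$ for which $K^\times$ is maximal in $D^\times$. In this paper, we show that the conjectures fail over every center and in infinite dimension, and that the field $K$ can be chosen in advance.

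To state the results, we fix some terminology. A \textit{division $F$-algebra} is a division ring, of any dimension, whose center contains the field $F$. A division ring is \textit{centrally infinite} if it has infinite dimension over its center. We consider two conditions on a field extension $K/F$:
\begin{enumerate}[label=(\alph*)]
\item $F$ is algebraically closed in $K$;
\item the field $K$ is not generated over $F$ by fewer than $|K|$ elements.
\end{enumerate}
For countably infinite $K$, condition (b) says that $K/F$ is not finitely generated.

\begin{theorem}\label{thm:main}
Let $K/F$ be a field extension satisfying \textup{(a)} and \textup{(b)}, and let $E$ be a division $F$-algebra with $|E|\le|K|$. There is a centrally infinite division ring $D$ with center $F$, containing $E$ and $K$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For every $y\in D\setminus K$, the elements $kyk^{-1}$ with $k\in K^\times$ generate the group $D^\times$.
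\item For every $y\in D\setminus K$, we have $K\cap yKy^{-1}=F$ and $\langle K^\times,yK^\times y^{-1}\rangle=D^\times$.
\item The group $K^\times$ is maximal in $D^\times$, and $D^\times/F^\times$ is nonabelian simple.
\end{enumerate}
\end{theorem}

Neither condition can simply be dropped, as our second result shows.

\begin{theorem}\label{thm:converse}
Let $D$ be a centrally infinite division ring with center $F$. Every abelian maximal subgroup of $D^\times$ has the form $K^\times$ for a field $K\supsetneq F$ satisfying \textup{(a)}. If $K$ is uncountable and separable over $F$, then \textup{(b)} holds as well.
\end{theorem}

\begin{corollary}\label{cor:main}
\begin{enumerate}[label=(\roman*)]
\item Every division ring embeds in a centrally infinite division ring with the same center whose multiplicative group has an abelian maximal subgroup.
\item Let $K$ be a field that is not finitely generated over an algebraic extension of its prime field; for instance, let $K$ be uncountable. Then $K^\times$ is maximal in $D^\times$ for some noncommutative division ring $D\supseteq K$.
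\end{enumerate}
\end{corollary}

Thus $\mathbb R^\times$, $\mathbb C^\times$, and $\mathbb Q_p^\times$ all occur. Over the center $\mathbb C$, the algebraic closure of $\mathbb C(t)$ occurs, while $\mathbb C(t)$ does not. For perfect $F$, the two theorems decide every extension $K/F$ except the countable, finitely generated ones satisfying (a), such as $\mathbb Q(t)/\mathbb Q$. We have not settled that case. We also do not know whether (b) is necessary for uncountable inseparable extensions.

These results relate to earlier work as follows. Theorem~\ref{thm:main} gives, over an arbitrary center, counterparts of the generation, maximality, and simplicity assertions of \cite{Khanh}, with the whole of $D^\times$ in place of the reduced norm-one group. The argument of \cite{Khanh} is arithmetic and needs finite dimension. Our rings cannot even be directed unions of centrally finite ones; see Remark~\ref{rem:union}. We know of no earlier centrally infinite example. Aaghabali--Bien \cite{AB} found self-invariant maximal subfields in a Mal'cev--Neumann division ring, but self-invariance is much weaker than maximality of $K^\times$. Khanh \cite{KhanhValued} used valuations to exclude abelian maximal subgroups for standard division rings of series, and the proof of Theorem~\ref{thm:converse} adapts that obstruction.

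The construction uses several known ideas. Making two elements conjugate by means of an amalgam goes back to Higman--Neumann--Neumann \cite{HNN}, and for division rings to Cohn \cite[Ch.~5]{Cohn}. The use of universal derivations to study such constructions is due to Bergman--Dicks \cite{BD}. Our test for freeness is an algebraic relative of one of Mai--Speicher--Yin \cite{MSY}. The scheme of carrying relations through successive deformations and then taking an ultraproduct appears, for centrally finite algebras, in recent work on the Kurosh problem \cite{OpenAI,KhanhClasses}. We use no result from those two papers.

Here is the plan. Given $y\notin K$ and $s\ne0$, we impose an equation $\theta w_1\theta^{-1}=sw_2$, where $w_1$ and $w_2$ are products of $K^\times$-conjugates of $y$, and $\theta\in K$ has not been used before. This is possible when $y$ is \textit{large} in the sense of \S\ref{sec:independence}. We can verify largeness when the part of $K$ in use is finite over an auxiliary central field. In \S\ref{sec:equations}, we construct the words $w_k$ and show how to shrink the central field while keeping the equations. In \S\ref{sec:systems}, we prove that each finite closed set of our equations has a unique generic solution over all sufficiently late central fields. The ring $D$ is the limit of these solutions, and the theorems are proved in \S\ref{sec:proof}.

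Throughout, fields are commutative. We write $A(X)$ for the division ring generated by a division ring $A$ and a set $X$, and $C_A(X)$ for the centralizer of $X$ in $A$. A \textit{tower} over a field $L$ is a sequence $\theta_1,\theta_2,\ldots$ in an extension field with $\theta_e\notin L(\theta_1,\ldots,\theta_{e-1})$ for all $e$.

\section{Independent division subalgebras}\label{sec:independence}

In this section, $Z$ is a field and all division rings are division $Z$-algebras. We describe field coproducts by derivations in \S\ref{ss:derivations}, and we study large elements in \S\ref{ss:large}. The following standard facts will be used. For (F1) and (F2), see Cohn \cite[Ch.~4 and \S\S5.3--5.4]{Cohn}. Fact (F3) is the inner case of Galois theory for division rings; see Jacobson \cite[Ch.~VII]{Jacobson}.
\begin{enumerate}[label=(F\arabic*)]
\item The ring coproduct of division rings $A_1,\ldots,A_n$ over a common division subring $C$ is a fir. Universally inverting its full matrices gives a division ring $A_1\circ_C\cdots\circ_CA_n$ containing it, the \textit{field coproduct}. The rank there of a matrix over the ring coproduct is at least its rank under any homomorphism to a division ring. Also, a division ring generated by a homomorphic image of a given ring is determined by the ranks of the matrices over that ring.
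\item If $M$ is a bimodule over a division ring $A$, centralized by $Z$, then its tensor ring is a fir. Hence $M$ embeds, as an $A$-bimodule, in a division $Z$-algebra containing $A$.
\item Let $A$ have center $Z$, and let $L\subseteq A$ be a field of finite degree over $Z$. Then $A$ has left and right dimension $[L:Z]$ over $C_A(L)$, and $C_A(C_A(L))=L$. Every ring between $C_A(L)$ and $A$ is the centralizer of a subfield of $L$.
\end{enumerate}
The element $1\otimes1$ of $A\otimes_ZA$ commutes with no element of $A\setminus Z$. Applying (F2) countably many times, we can therefore embed $A$ in a division ring with center exactly $Z$ and cardinality at most $|A|+\aleph_0$.

\subsection{Derivations and field coproducts}\label{ss:derivations}

For a division ring $U$, let $R=R_U=U\otimes_ZU^{\op}$. Left $R$-modules are the $U$-bimodules centralized by $Z$. Accordingly, we write $u\omega v$ for $(u\otimes v)\omega$, also when $\omega\in R$. The map $du=u\otimes1-1\otimes u$ is a derivation $U\to R$. For a division subalgebra $A$, let $I_A$ be the left ideal generated by $dA$. Then
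\[
R/I_A=U\otimes_AU,\qquad I_{A(B)}=I_A+I_B,\qquad\text{and}\qquad du\in I_A\iff u\in A.
\]
Every $Z$-linear derivation from $U$ to a left $R$-module is the composite of $d$ and an $R$-linear map on $I_U$.

If $U\subseteq U'$, then $R_{U'}$ is a free right $R_U$-module. So linear independence, membership in left ideals, and intersections of left ideals are unaffected when $U$ is enlarged. We use this freely and keep the letter $R$. A left ideal is \textit{defined over $A$} if it is generated by elements of $R_A$.

A right subspace of the column space $U^m$ is \textit{$A$-rational} if it is spanned by vectors in $A^m$. For a row $u=(u_1,\ldots,u_m)$, let
\[
\Rel_A(u)=\{z\in U^m\mid{\textstyle\sum_j}\,u_j\otimes z_j\in I_A\}.
\]
This space is spanned by the $z\in A^m$ with $uz=0$, so its dimension is $m-\dim_A\sum_ju_jA$.

We call division subalgebras $A_1,\ldots,A_n\supseteq C$ \textit{independent over $C$} if the sum of the modules $I_{A_i}/I_C$ is direct. We call elements $a_1,\ldots,a_n$ \textit{free over $A$} if the $da_i$ are left $R$-linearly independent modulo $I_A$.

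\begin{lemma}\label{lem:coproduct}
The subalgebras $A_1,\ldots,A_n$ are independent over $C$ if and only if they generate their field coproduct over $C$.
\end{lemma}

\begin{proof}
Suppose that $U$ is the field coproduct. There is a derivation from the ring coproduct to $R/I_C$ that equals $d$ on $A_i$ and vanishes on the other factors. It extends to the universal localization $U$. The associated map $I_U\to R/I_C$ is the quotient map on $I_{A_i}$ and is zero on $I_{A_j}$ for $j\ne i$. Hence the factors are independent.

It remains to show that independent copies of the $A_i$ generate a division ring that is unique up to isomorphism. By induction, it suffices to treat two factors $A$ and $B$. After adding an identity block and performing elementary operations, any matrix over their ring coproduct becomes the sum of a matrix over $A$ and a matrix over $B$. Taking graphs, we identify its kernel with $X\cap Y$, where $X$ is $A$-rational and $Y$ is $B$-rational.

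Let $W$ be the smallest $C$-rational subspace containing $X\cap Y$. If a row $u$ annihilates $X+Y$, then
\[
X\cap Y\subseteq\Rel_A(u)\cap\Rel_B(u)=\Rel_C(u),
\]
so $uW=0$. Thus $W\subseteq X+Y$. The same argument for $X\cap W$ and $Y\cap W$ shows that their sum is $W$. Hence
\[
\dim(X\cap Y)=\dim(X\cap W)+\dim(Y\cap W)-\dim W.
\]
The right side is computed within $A$, $B$, and $C$, and it is a lower bound for the dimension of the corresponding intersection over $A\circ_CB$. So the rank of the matrix in $U$ is at least its rank in $A\circ_CB$. The result follows from (F1).
\end{proof}

An element $a$ is free over $A$ exactly when it is transcendental over $Z$, and $Z(a)$ and $A$ are independent over $Z$. Therefore, if $a_1,\ldots,a_n$ are free over $A$, then $A(a_1,\ldots,a_n)$ is determined up to an isomorphism over $A$ that respects the $a_i$.

\begin{lemma}\label{lem:conjugate}
Let $C\subsetneq C(\theta)$ be subfields of $U$ containing $Z$.
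\begin{enumerate}[label=(\roman*)]
\item If $A$ and $C(\theta)$ are independent over $C$, then so are $A$ and $\theta A\theta^{-1}$.
\item If $a$ is free over $C(\theta)$, then $a$ and $\theta a\theta^{-1}$ are free over $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{lem:coproduct}, we may take $U=A\circ_CP$, where $P$ is an algebraic closure of $C(\theta)$. We have $I_{\theta A\theta^{-1}}=I_A(\theta^{-1}\otimes\theta)$. Suppose that $\omega$ and $\omega(\theta^{-1}\otimes\theta)$ both lie in $I_A$. Their difference lies in $I_A\cap I_P=I_C$, so $\omega\cdot d\theta\in I_C$. We must show that $\omega\in I_C$.

If some automorphism $\sigma$ of $P/C$ moves $\theta$, extend it to $U$ by the identity on $A$. Then $\omega'=(\sigma\otimes1)(\omega)$ lies in $I_A$, and $\omega'(\sigma\theta\otimes1-1\otimes\theta)\in I_C$. Right multiplication by the last factor acts on $U\otimes_PU$ as the bijection $u\otimes v\mapsto u(\sigma\theta-\theta)\otimes v$. Hence $\omega'\in I_A\cap I_P=I_C$, and so $\omega\in I_C$.

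Otherwise $\theta$ is purely inseparable over $C$, of degree $q\ge2$. The right module $U\otimes_CU$ is free over $C(\theta)\otimes_CC(\theta)=C(\theta)[\tau]/(\tau^q)$, where $\tau=d\theta$. Thus $\omega\in R\tau^{q-1}+I_C\subseteq I_P$, and again $\omega\in I_C$.

(ii) Apply (i) to $A=C(a)$, noting that $\theta a\theta^{-1}$ is free over $C$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $\fN$ be a left ideal defined over $A$, and let $\mu_1,\ldots,\mu_N\in R_A\setminus\fN$. If $\sum_\nu u_\nu\mu_\nu v_\nu\in\fN$ with $u_\nu,v_\nu\in U$, then
\[
\dim_A{\textstyle\sum_\nu}\,u_\nu A+\dim_A{\textstyle\sum_\nu}\,Av_\nu\le N.
\]
\end{lemma}

\begin{proof}
We have $R/\fN=U\otimes_AM\otimes_AU$, where $M=R_A/(\fN\cap R_A)$. Express the $u_\nu$ and the $v_\nu$ in bases of the two spaces. The coefficient matrices $X$ and $Y$ have the two dimensions as their ranks, and $X\operatorname{diag}(\mu_\nu)Y=0$ over $M$. Embed $M$ in a division ring by (F2). The diagonal matrix becomes invertible, so $\rk X+\rk Y\le N$.
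\end{proof}

\subsection{Large elements}\label{ss:large}

Let $L\supseteq Z$ be a subfield of $U$, and let $y\in U\setminus L$. Form the field coproduct over $L$ of $n$ copies of $L(y)$, and let $y_1,\ldots,y_n$ be the copies of $y$. We say that $y$ is \textit{$n$-large over $L$} if $y_1\cdots y_n$ is free over $L$. By Lemma~\ref{lem:coproduct}, this can be tested in any $n$ independent copies of any division ring containing $L(y)$.

\begin{lemma}\label{lem:test}
If a product $w$ of $n$ conjugates of $y$ by elements of $L^\times$ is free over $L$, then $y$ is $n$-large over $L$.
\end{lemma}

\begin{proof}
The $n$ conjugations define a homomorphism on the ring coproduct of the copies of $L(y)$ that sends $g=y_1\cdots y_n$ to $w$. By (F1), we have $\rk X(g)\ge\rk X(w)$ for each matrix $X$ over the ring coproduct of $L$ and $Z[x]$ over $Z$. In particular, $g$ is transcendental over $Z$. Since $L(w)=L\circ_ZZ(w)$, the reverse inequality also holds. So there is an isomorphism $L(g)\to L(w)$ over $L$ with $g\mapsto w$.
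\end{proof}

The next result is our source of large elements.

\begin{proposition}\label{prop:large}
Suppose that $[L:Z]<\infty$, that $y\notin L$, and that $L\cap yLy^{-1}=Z$. Then $y$ is $n$-large over $L$ for some $n$.
\end{proposition}

\begin{proof}
Choose $A\supseteq L(y)$ with center $Z$. In the first two steps, $u=(u_1,\ldots,u_m)$ is a row with $Z$-linearly independent entries in a division ring $U\supseteq A$.

\emph{Step 1: there is a constant $\gamma$, depending only on $(A,L,y)$, such that the spaces $W=\Rel_A(u)$, $W'=\Rel_L(u)$, and $W''=\Rel_{yLy^{-1}}(u)$ satisfy}
\begin{equation}\label{eq:gap}
\dim W\le\gamma\delta,\quad\text{where}\quad\delta=\dim W/W'+\dim W/W''.
\end{equation}
For $a\in A$, let $\rho(a)=\dim(W+aW)/W$. Both $\rho(a+b)$ and $\rho(ab)$ are at most $\rho(a)+\rho(b)$. The centralizers of $L$ and $yLy^{-1}$ in $A$ preserve $W'$ and $W''$, respectively, so $\rho\le\delta$ on each of them. By (F3), these centralizers generate $A$ as a ring. Hence $\rho(a)\le\gamma_a\delta$, with $\gamma_a$ independent of $U$ and $u$.

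Let $(a_k)$ be a basis of $A$ as a right $C_A(L)$-space, and let $W_0=\sum_ka_kW'$. Then $W'\subseteq W_0$ and $\dim W_0/W'\le(1+\sum_k\gamma_{a_k})\delta$. The space $W_0$ is spanned by a subbimodule of $A^m$. It is therefore $Z$-rational, because $A$ has center $Z$. Since $W'\cap Z^m=0$, the $Z$-space $W_0\cap Z^m$ embeds in $(W_0\cap L^m)/(W'\cap L^m)$. Thus
\[
\dim W\le\dim W_0+\delta\le[L:Z]\dim W_0/W'+\delta,
\]
which proves \eqref{eq:gap}. We enlarge $\gamma$ so that it also serves for $A^{\op}$.

\emph{Step 2: summation over independent copies.} Let $U$ be the field coproduct over $L$ of copies $A_1,\ldots,A_n$ of $A$. Put $p_i=y_1\cdots y_i$, and let
\[
V_i=\Rel_{p_iLp_i^{-1}}(u)\quad\text{and}\quad W_i=\Rel_{p_{i-1}A_ip_{i-1}^{-1}}(u)\supseteq V_{i-1}+V_i.
\]
The ring $L(A_1,\ldots,A_{i-1})$ contains $p_{i-1}$, so it is independent of $p_{i-1}A_ip_{i-1}^{-1}$ over $p_{i-1}Lp_{i-1}^{-1}$. It follows that $(W_1+\cdots+W_{i-1})\cap W_i\subseteq V_{i-1}$. Therefore $\sum_i\dim W_i/V_{i-1}\le m$. The sum $\sum_i\dim W_i/V_i$ exceeds this one by $\dim V_0-\dim V_n\le m$. So \eqref{eq:gap} yields
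\begin{equation}\label{eq:sum}
{\textstyle\sum_i}\bigl(m-\dim_{A_i}{\textstyle\sum_j}\,u_jp_{i-1}A_i\bigr)={\textstyle\sum_i}\dim W_i\le3\gamma m.
\end{equation}
By symmetry, the same bound holds for the spaces $\sum_jA_ip_i^{-1}v_j$ when $v_1,\ldots,v_m$ are $Z$-linearly independent.

\emph{Step 3: $p_n$ is free over $L$ if $n>6\gamma$.} Otherwise $\sum_{j=1}^mu_j(dp_n)p_n^{-1}v_j\in I_L$, where $m\ge1$ and each of the families $(u_j)$ and $(v_j)$ is $Z$-linearly independent. Since $(dp_n)p_n^{-1}=\sum_ip_{i-1}(dy_i)p_i^{-1}$, the independence of the $A_i$ gives
\[
{\textstyle\sum_j}\,u_jp_{i-1}(dy_i)p_i^{-1}v_j\in I_L\quad\text{for every }i.
\]
As $dy_i\notin I_L$, Lemma~\ref{lem:count} shows that the dimensions of $\sum_ju_jp_{i-1}A_i$ and $\sum_jA_ip_i^{-1}v_j$ add up to at most $m$. Adding \eqref{eq:sum} to its mirror image, we obtain $nm\le6\gamma m$, a contradiction.
\end{proof}

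\section{Equations over division algebras}\label{sec:equations}

In this section, we fix a division ring $E$ with center $F$. The words used in our equations are constructed in \S\ref{ss:words}. We deform solutions in \S\ref{ss:deform}, and we change the central field in \S\ref{ss:shrink}.

\subsection{Models and words}\label{ss:words}

Let $F\subseteq Z\subseteq L$ be fields. A \textit{model of $L$ over $Z$} is a division $Z$-algebra $U$ together with an $F$-embedding of $E$ and a $Z$-embedding of $L$ whose images generate $U$. We write $I_E$ for the left ideal of $R=U\otimes_ZU^{\op}$ generated by $dE$.

An \textit{expression over $L$} is a formal term built from elements of $E$ and $L$ by addition, multiplication, and inversion. It is \textit{defined} in $U$ if its evaluation never inverts $0$, and we then use the same letter for its value. For such an expression $f$, we define $\partial f\in I_E$ by the rules of differentiation, starting from $\partial e=de$ for $e\in E$ and $\partial l=0$ for $l\in L$. If $f$ is an expression over a field $L'$ with $Z\subseteq L'\subseteq L$, then
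\begin{equation}\label{eq:partial}
\partial f\equiv df\pmod{I_{L'}}.
\end{equation}
A family of expressions is \textit{regular} in $U$ if its members are defined and their derivatives $\partial f$ are left $R$-linearly independent.

Given an expression $y$, an integer $n\ge1$, and a sufficiently long tower $(\theta_e)$, put $\ell=3n+3$ and $y^{(e)}=\theta_ey\theta_e^{-1}$. For $k\ge1$, let
\begin{equation}\label{eq:words}
h=y^{(1)}\cdots y^{(\ell)},\qquad g_k=y^{(\ell+(k-1)n+1)}\cdots y^{(\ell+kn)},\qquad w_k=g_{3k-2}\,h\,g_{3k-1}\,h\,g_{3k}\,h.
\end{equation}
Each $w_k$ is a product of $12n+9$ conjugates of $y$. The words $w_1$ and $w_2$ together involve the first $9n+3$ members of the tower.

\begin{lemma}\label{lem:words}
Let $Z\subseteq L\subseteq P$ be fields, and let $U$ be a model over $Z$ of a field containing $P$. Suppose that $A=L(E)$ and $P$ are independent over $L$. Let $x,y,s_1,\ldots,s_q$ be expressions over $L$ defined in $U$, where $y$ is $n$-large over $L$ and each $s_k\ne0$. Form $w_1,\ldots,w_q$ from $y$, $n$, and a tower in $P$ over $L$. If $\fN$ is a left ideal defined over $A$ with $\partial y\notin\fN$, then, for $r_k\in R$,
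\begin{equation}\label{eq:relation}
\partial x+{\textstyle\sum_k}\,r_k\,\partial(s_kw_k)\in\fN\quad\Longrightarrow\quad r_1=\cdots=r_q=0.
\end{equation}
In particular, the elements $s_1w_1,\ldots,s_qw_q$ are free over $P$.
\end{lemma}

\begin{proof}
Let $L_e=L(\theta_1,\ldots,\theta_e)$ and $A_e=A(L_e)$. By the modular law, $I_{A_e}\cap I_P=I_{L_e}$. Hence $\theta_e\notin A_{e-1}$. For $B_e=\theta_eA\theta_e^{-1}$, Lemma~\ref{lem:conjugate}(i) gives
\[
I_{B_e}\cap I_{A_{e-1}}=I_{B_e}\cap I_{L_{e-1}}=I_L,
\]
where the last equality is obtained by conjugating $I_A\cap I_{L_{e-1}}=I_L$. Thus $A_\ell,B_{\ell+1},B_{\ell+2},\ldots$ are independent over $L$. Since $y$ is $n$-large, the elements $g_1,\ldots,g_{3q}$ are free over $A_\ell$.

Let $\pi_{k1},\pi_{k2},\pi_{k3}$ be the initial segments of $s_kw_k$ that precede the three occurrences of $h$. Modulo $I_{A_\ell}$, the $d\pi_{ki}$ are obtained from the $dg_k$ by a triangular matrix with invertible diagonal. So the $\pi_{ki}$ are free over $A_\ell$, and so are their inverses.

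Suppose that \eqref{eq:relation} fails. Write
\[
r_k\,\partial(s_kw_k)={\textstyle\sum_{j\in J_k}}\,u_j\,\partial(s_kw_k)\,(s_kw_k)^{-1}v_j,
\]
where the sets $J_k$ are disjoint, and the families $(u_j)_{j\in J_k}$ and $(v_j)_{j\in J_k}$ are $Z$-linearly independent. Then $m=\sum_k|J_k|\ge1$.

We claim that the $3m$ elements $u_j\pi_{ki}$, with $j\in J_k$, span a right $A_\ell$-space of dimension at least $2m$. It suffices to show that the map $(z_{ji})\mapsto(\sum_i\pi_{ki}z_{ji})_j\in U^m$ is injective on the space $\Rel_{A_\ell}$ of these elements. A vector in its kernel satisfies $\sum u_j(d\pi_{ki})z_{ji}\in I_{A_\ell}$. By freeness, $\sum_{j\in J_k}u_j\otimes z_{ji}=0$ for all $k$ and $i$, so the vector is zero. This proves the claim. Symmetrically, the elements $\pi_{ki}^{-1}v_j$ span a left $A_\ell$-space of dimension at least $2m$.

Expand the left side of \eqref{eq:relation} by the product rule. We obtain at most $m(3\ell+3n+1)+1$ terms $u\mu v$, where $\mu$ is one of $(\partial y)y^{-1}$, $\partial s_k$, and $\partial x$. Discard those with $\mu\in\fN$. The terms coming from $h$ remain, and they are
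\[
u_j\pi_{ki}p_e\cdot(\partial y)y^{-1}\cdot p_e^{-1}\pi_{ki}^{-1}v_j,\quad\text{where}\quad p_e=y^{(1)}\cdots y^{(e-1)}\theta_e\quad\text{for }1\le e\le\ell.
\]
As $p_e\in A_e\setminus A_{e-1}$, the $p_e$ are right $A$-linearly independent, and their inverses are left $A$-linearly independent. By the claim, both dimensions in Lemma~\ref{lem:count} are at least $2m\ell$. Hence $4m\ell\le m(3\ell+3n+2)$, which contradicts $\ell=3n+3$.

Finally, if $\sum_kr_k\,d(s_kw_k)\in I_P$, then $\sum_kr_k\,\partial(s_kw_k)\in I_P\cap I_A=I_L$ by \eqref{eq:partial}. So the last assertion follows by taking $\fN=I_L$ and $x=0$.
\end{proof}

\subsection{Deformation of a solution}\label{ss:deform}

Let $U$ and $U'$ be models of $L$ over $Z$. We say that $U'$ \textit{dominates} $U$ if every expression defined in $U$ is defined in $U'$, and every family regular in $U$ is regular in $U'$. An expression that is nonzero in $U$ is then nonzero in $U'$, since its inverse is defined.

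\begin{lemma}\label{lem:deform}
Let $f_1,\ldots,f_m$ be a regular family of expressions that vanish in $U$, and let $\fR=\sum_iR\,\partial f_i$. There is a model $U'$ dominating $U$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item In $U'$, the $f_i$ vanish and $I_E\cap I_L=\sum_iR_{U'}\,\partial f_i$.
\item Every expression $f$ defined in $U$ with $\partial f\notin\fR$ is nonzero in $U'$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: linear equations.} Let $V\supseteq U$ be a division $Z$-algebra, and let $b_1,\ldots,b_m\in V$. By regularity, $V$ embeds in the bimodule
\[
M=(V\oplus R_V)\big/{\textstyle\sum_i}\,R_V(b_i,-\partial f_i).
\]
Embed $M$ in a division $Z$-algebra $V'\supseteq V$ by (F2), and let $\alpha$ and $\beta$ be the images of $(1,0)$ and $(0,1\otimes1)$. Then $\alpha$ is nonzero and centralizes $V$. So $\eta=\alpha^{-1}\beta$ satisfies $\partial f_i\cdot\eta=b_i$ for all $i$.

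\emph{Step 2: one deformation.} Embed $R/\fR$ in a division $Z$-algebra containing $U$, and let $\eta_1$ be the image of $1\otimes1$. Let $\varepsilon$ be a central indeterminate. We keep the embedding of $L$ and replace that of $E$ by
\[
e\longmapsto\zeta^{-1}e\zeta,\quad\text{where}\quad\zeta=1+\eta_1\varepsilon+\eta_2\varepsilon^2+\cdots.
\]
An expression $f$ defined in $U$ then evaluates to a power series whose constant term is its old value. The coefficient of $\varepsilon$ is $\partial f\cdot\eta_1$, which vanishes exactly when $\partial f\in\fR$. The coefficient of $\varepsilon^k$ is $\partial f\cdot\eta_k$ plus a term depending only on $\eta_1,\ldots,\eta_{k-1}$. By Step~1, we can choose $\eta_2,\eta_3,\ldots$ in an increasing chain of division $Z$-algebras, with union $V$, so that every $f_i$ evaluates to zero.

The resulting model inside $V((\varepsilon))$ satisfies (ii), and it dominates $U$. Indeed, the ring $V[[\varepsilon]]\otimes_ZV[[\varepsilon]]^{\op}$ embeds in $R_V[[\varepsilon\otimes1,1\otimes\varepsilon]]$. A nontrivial linear relation among the new derivatives can be scaled to have coefficients in this ring. Its terms of lowest degree then give a nontrivial relation among the old derivatives.

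\emph{Step 3: iteration.} We repeat Step~2 transfinitely, as long as some expression $f$ vanishes in the current model and has $\partial f\notin\sum_iR\,\partial f_i$. At a limit ordinal, we take the model generated by $E$ and $L$ in an ultraproduct of the earlier models, for an ultrafilter containing the final segments.

This model dominates the earlier ones. To see this, take finitely many expressions defined in it. They are defined from some stage on, and the spaces of $Z$-linear relations among their values decrease along the chain. These spaces are thus eventually equal to the space of relations in the limit. Whether a tensor $\sum u_\nu\otimes v_\nu$ vanishes depends only on such relations. So a failure of regularity in the limit would occur at all late stages.

Each step enlarges the set of defined expressions, so the process stops at a model $U'$. There, $f\mapsto\partial f$ induces a well-defined derivation from $U'$ to $R_{U'}/\sum_iR_{U'}\,\partial f_i$. The associated map on $I_{U'}$ is the quotient map on $I_E$ and is zero on $I_L$. This gives one inclusion in (i), and \eqref{eq:partial} gives the other.
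\end{proof}

\subsection{Changing the central field}\label{ss:shrink}

Let $Z=F(T)$, where $T$ is a nonempty algebraically independent set. Take new indeterminates $c=(c_t)_{t\in T}$, and let
\[
T^+=\{c_t,\ t^3+c_tt\mid t\in T\}\quad\text{and}\quad Z^+=F(T^+)\subseteq Z(c).
\]
The set $T^+$ is algebraically independent, and $Z(c)$ is the tensor product over $Z^+$ of the separable cubic extensions $Z^+(t)$. Write $t$ and $t'$ for $t\otimes1$ and $1\otimes t$ in $S^+=Z(c)\otimes_{Z^+}Z(c)$. The relations defining $S^+$ over $Z(c)$ are
\[
(t'-t)(t'^2+tt'+t^2+c_t)=0\quad\text{for }t\in T,
\]
and the two factors are coprime. So each localization of $S^+$ at a maximal ideal is obtained by setting the second factor equal to zero for $t$ in some set $J\subseteq T$, and the first for $t\notin J$. Eliminating $c_t$ for $t\in J$, we see that it is the rational function field
\[
Q_J=F\bigl(T,\ (t')_{t\in J},\ (c_t)_{t\notin J}\bigr).
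\]
Let $Q=Q_T=F(T,T')$, and let $\sigma_1,\sigma_2\colon Z(c)\to Q$ be the two natural embeddings. The field $Q$ is the tensor product over $Z^+$ of the sextic fields $Z^+(t,t')$, and $Z^+(t)\cap Z^+(t')=Z^+$. Also, $F(T)\cap F(T')=F$. Hence
\begin{equation}\label{eq:meet}
\sigma_1(Z(c))\cap\sigma_2(Z(c))=Z^+\quad\text{and}\quad Z\cap Z^+=F.
\end{equation}

Let $U$ be a model of $L$ over $Z$. The polynomial ring $U[c]$ is an Ore domain. We regard its division ring of fractions $U(c)$ as a model of $L(c)$ over $Z^+$, and we put $R^+=U(c)\otimes_{Z^+}U(c)^{\op}$.

\begin{lemma}\label{lem:shrink}
Every family regular in $U$ is regular in $U(c)$. If moreover $[L:Z]<\infty$ and $F$ is algebraically closed in $L$, then the following hold.
\begin{enumerate}[label=(\roman*)]
\item Let $F\subseteq L_0\subseteq L$, where $L$ lies in a purely transcendental extension of $L_0$. Let $y,f_1,\ldots,f_m$ be expressions over $L_0$ defined in $U$. Suppose that the $f_i$ vanish and form a regular family, and that $y\notin L_0$. If $k,k'\in L(c)$ and $\partial(ky-yk')\in\sum_iR^+\partial f_i$, then $k$ is purely inseparable over $Z^+$.
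\item Let $M$ and $M^+$ be the purely inseparable closures of $Z$ in $L$ and of $Z^+$ in $L(c)$. Then $[M^+:Z^+]\le[M:Z]$, with equality only if $M=Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $J\subseteq T$, let $S_J=Z\otimes_{F(T\setminus J)}Z$ and $R_J=U\otimes_{F(T\setminus J)}U^{\op}$. The rules for $\partial$ define compatible derivatives in all these rings. Let $\fp\subseteq S_J$ be the ideal generated by the elements $\tau_t=t\otimes1-1\otimes t$ with $t\in J$. The ring $S_J$ is a localization of the polynomial ring $Z[\tau]$, and $R_J$ is free over $S_J$. So the $\fp$-adic filtration of $R_J$ is separated, with graded ring $R[\tau]$. By taking initial forms, we see that derivatives that are independent over $R$ are independent over $R_J$.

Let $R_J^+=Q_J\otimes_{S^+}R^+$ and $U_0=U\otimes_ZZ(c)$. For a left $R_J$-module $X$, we have
\begin{equation}\label{eq:basechange}
R_J^+\otimes_{R_J}X=U(c)\otimes_{U_0}(Q_J\otimes_{S_J}X)\otimes_{U_0}U(c).
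\end{equation}
This functor is exact, being a flat base change followed by two Ore localizations. The rings $R_J^+$ are the localizations of $R^+$ at the maximal ideals of its central subring $S^+$. The first assertion follows.

(i) We take $J=T$, and we put $\fR_T=\sum_iR_T\,\partial f_i$ and $\fR=\sum_iR\,\partial f_i$. We claim that $\partial y\notin\sum_iR_T^+\partial f_i$. Suppose otherwise. By \eqref{eq:basechange}, after clearing denominators, we have $\alpha\beta\,\partial y\in\fR_T$ for some nonzero $\alpha\in U\otimes_FZ$ and $\beta\in Z\otimes_FU^{\op}$.

Let $\omega\in\partial y+\fR_T$ be nonzero, and denote initial forms by bars. The forms $\bar\alpha$ and $\bar\beta$ are nonzero polynomials in $\tau$ with coefficients in $U\otimes1$ and $1\otimes U^{\op}$, respectively. So they act injectively on $R[\tau]$ and on $(R/\fR)[\tau]$. By regularity, the initial form of each element of $\fR_T$ lies in $\fR[\tau]$. Applying this to $\alpha\beta\omega$, we obtain $\bar\omega\in\fR[\tau]$. Thus the order of $\omega$ can be raised by subtracting an element of $\fR_T$. It follows that $\partial y\in\fR_T+R_T\fp^N$ for all $N$.

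The map $R_T\to U\otimes_{L_0}U$ kills $\fR_T$ and sends $\partial y$ to $y\otimes1-1\otimes y\ne0$. Its target is a free right module over $L\otimes_{L_0}L$, and $\fp$ maps into the kernel of the multiplication map of this ring. The powers of that kernel intersect in zero, because $L$ lies in a purely transcendental extension of $L_0$. This contradiction proves the claim.

Since $\partial(ky-yk')=(k\otimes1-1\otimes k')\partial y$, the element $k\otimes1-1\otimes k'$ is not a unit in the subring
\[
\Lambda=L(c)\otimes_{Z(c)}Q\otimes_{Z(c)}L(c)=L\otimes_ZQ\otimes_ZL
\]
of $R_T^+$. This ring is finite over $Q$. It is also a localization of $L\otimes_FL$, whose spectrum is irreducible because $F$ is algebraically closed in $L$. So every nonunit of $\Lambda$ is nilpotent, and in characteristic zero $\Lambda$ is a field. Hence $k^q\otimes1=1\otimes k'^q$, where $q$ is a power of the characteristic exponent. Using a basis of $L/Z$ that contains $1$, we find that $k^q,k'^q\in Z(c)$ and $\sigma_1(k^q)=\sigma_2(k'^q)$. Thus $k^q\in Z^+$ by \eqref{eq:meet}.

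(ii) We have $M^+\subseteq M(c)$, and $Z(c)/Z^+$ is separable. So $[M^+:Z^+]=[M^+Z(c):Z(c)]\le[M:Z]$. Suppose that equality holds, so that $M^+Z(c)=M(c)$. Extend $\sigma_1$ and $\sigma_2$ to embeddings of $M(c)$ in the perfect closure of $Q$. They agree on $M^+$, hence
\[
\sigma_1(M)\subseteq Q\,\sigma_2(M)=\sigma_2(M)(T).
\]
The set $T$ is algebraically independent over $\sigma_2(M)$, and $F$ is algebraically closed in $\sigma_2(M)$. Therefore $F(T)$ is algebraically closed in $\sigma_2(M)(T)$, and so $M=Z$.
\end{proof}

\section{Generic solutions of systems of equations}\label{sec:systems}

In this section, $K/F$ satisfies (a) and (b), and $E$ has center $F$. We define the systems to be solved in \S\ref{ss:systems}. Their generic solutions are shown to be unique in \S\ref{ss:unique} and to exist in \S\ref{ss:exist}.

\subsection{Systems}\label{ss:systems}

By (a) and (b), the extension $K/F$ is transcendental, so $\kappa=|K|$ is infinite. Let $T_0$ consist of the squares of the members of a transcendence basis, and let $Z_0=F(T_0)$. Then
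\begin{equation}\label{eq:many}
K\text{ is algebraic over }Z_0\text{ and is not generated over it by fewer than }\kappa\text{ elements.}
\end{equation}
This follows from (b) if $|T_0|<\kappa$, and from $[K:Z_0]\ge|T_0|$ otherwise.

Define $Z_{\lambda+1}=Z_\lambda^+$ for $\lambda=0,1,\ldots$, as in \S\ref{ss:shrink}. We take all the indeterminates $\mathbf c$ used for this, together with further ones $\Xi=(\xi_1,\xi_2,\ldots)$, to be algebraically independent over $K$. The fields below lie in $K(\Xi,\mathbf c)$, and $Z_\lambda\subseteq Z_0(\mathbf c)$. Neither $\mathbf c$ nor $\Xi$ will belong to the final ring $D$.

A \textit{system} has a well-ordered set of indices. Each index $i$ carries a sequence $\Theta_i$ in $K(\Xi)$ and a finite set $\supp(i)$ of smaller indices. A set $\Sigma$ of indices is \textit{closed} if it is finite and contains the supports of its members. We then write $L_\Sigma=F(\Theta_i\mid i\in\Sigma)$. The requirements are as follows.
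\begin{enumerate}[label=(S\arabic*)]
\item The least index $0$ has $\Theta_0=\Xi$. It is followed by one index with $\Theta_i=(t)$ for each $t\in T_0$. These indices have empty support.
\item For every other index, $\Theta_i=(\theta_1,\ldots,\theta_N)$ is a finite tower in $K$ over $K_i=Z_0(\Theta_j\mid0<j<i)$. The set $\supp(i)$ is closed and omits $0$. The minimal polynomial of $\theta_e$ over $K_i(\theta_1,\ldots,\theta_{e-1})$ has coefficients in $L_{\supp(i)}(\theta_1,\ldots,\theta_{e-1})$.
\item Some of the indices in (S2) are declared \textit{active}. An active index $i$ also carries a closed set $\Sigma_i\subseteq\supp(i)$, expressions $y_i$ and $s_i$ over $L_{\Sigma_i}$, and an integer $m_i\ge1$. Its tower has length $N=9n_i+4$, where $n_i=12m_i+9$.
\end{enumerate}
For an active index $i$, form the words \eqref{eq:words} from $y_i$, $n_i$, and $\Theta_i$, and let
\begin{equation}\label{eq:f}
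a_i=w_1,\qquad b_i=s_iw_2,\qquad\text{and}\qquad f_i=\theta_Na_i\theta_N^{-1}-b_i.
\end{equation}
Note that $\theta_N$ does not occur in $a_i$ or $b_i$. In families and sums involving the $f_i$, only active indices are meant.

Let $\Sigma$ be closed. We record two consequences of (S2). First,
\begin{equation}\label{eq:fresh}
\Theta_i\text{ is a tower over }Z_\lambda L_\Sigma\text{ for every active }i\notin\Sigma.
\end{equation}
To see this, we may assume that $\supp(i)\subseteq\Sigma$. Consider the monomials in the members of all the towers in (S2), with each exponent below the degree of the corresponding minimal polynomial. They are linearly independent over $Z_0(\Xi,\mathbf c)$. The field $Z_0(\Xi,\mathbf c)L_\Sigma(\theta_1,\ldots,\theta_{e-1})$ is spanned by those that involve only $\theta_1,\ldots,\theta_{e-1}$ and the towers indexed by $\Sigma$. So it does not contain $\theta_e$.

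Second, suppose that $0\notin\Sigma$. Then $Z_\lambda L_\Sigma$ is finite over $Z_\lambda$. Moreover, $L_\Sigma$ is algebraic over the field generated over $F$ by the $t\in T_0$ indexed by $\Sigma$. Hence $Z_0(\mathbf c)L_\Sigma$ is purely transcendental over $L_\Sigma$. So the fields $L_0=L_\Sigma$ and $L=Z_\lambda L_\Sigma$ satisfy the hypotheses of Lemma~\ref{lem:shrink}.

A \textit{generic model of $\Sigma$ at level $\lambda$} is a model of $L=Z_\lambda L_\Sigma$ over $Z_\lambda$ with the following properties.
\begin{enumerate}[label=(G\arabic*)]
\item The expressions $f_i$ with $i\in\Sigma$ are defined and vanish.
\item We have $I_E\cap I_L=\fR_\Sigma$, where $\fR_\Sigma=\sum_{i\in\Sigma}R\,\partial f_i$.
\item If $j\in\Gamma\subseteq\Sigma$, with $j$ active and with $\Gamma$ and $\Gamma\setminus\{j\}$ closed, then $a_j$ and the $f_i$ with $i\in\Gamma$ form a regular family.
\end{enumerate}
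Take $j$ to be the last active index of $\Sigma$ and $\Gamma=\{i\in\Sigma\mid i\le j\}$. Then (G3) shows that $(f_i)_{i\in\Sigma}$ is regular.

\subsection{Uniqueness and change of level}\label{ss:unique}

When $\Sigma$ and $\Sigma'=\Sigma\setminus\{i\}$ are both closed, with $i\in\Sigma$, we use the notation
\begin{equation}\label{eq:notation}
Z=Z_\lambda,\quad L=ZL_\Sigma,\quad L'=ZL_{\Sigma'},\quad
P=\begin{cases}L'(\theta_1,\ldots,\theta_{N-1})&\text{if $i$ is active,}\\ L&\text{otherwise,}\end{cases}
\end{equation}
where the $\theta_e$ are the members of $\Theta_i$.

\begin{lemma}\label{lem:unique}
Let $U$ be a generic model of $\Sigma$ at level $\lambda$.
\begin{enumerate}[label=(\roman*)]
\item For closed $\Sigma'\subseteq\Sigma$, the division ring generated by $E$ and $Z_\lambda L_{\Sigma'}$ is a generic model of $\Sigma'$.
\item In the situation of \eqref{eq:notation}, the subalgebras $L'(E)$ and $P$ are independent over $L'$.
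\item The model $U$ is unique up to isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Removing the largest index of $\Sigma\setminus\Sigma'$ from $\Sigma$ leaves a closed set. So for (i) we may assume that we are in the situation of \eqref{eq:notation}. By \eqref{eq:partial}, we have $\fR_{\Sigma'}\subseteq I_E\cap I_{L'}$. Both (i) and (ii) will therefore follow from
\begin{equation}\label{eq:P}
I_E\cap I_P=\fR_{\Sigma'}.
\end{equation}
If $i$ is not active, this is (G2). Suppose that $i$ is active, and write $a=a_i$, $b=b_i$, and $\theta=\theta_N$. By (G2) and (G3), the element $a$ is free over $L=P(\theta)$. By \eqref{eq:fresh} and Lemma~\ref{lem:conjugate}(ii), the elements $a$ and $b=\theta a\theta^{-1}$ are free over $P$. Since
\begin{equation}\label{eq:df}
\partial f_i\equiv\theta(da)\theta^{-1}-db\pmod{I_P},
\end{equation}
we have $R\,\partial f_i\cap I_P=0$. Now (G2) gives \eqref{eq:P}.

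We prove (iii) by induction on $|\Sigma|$. The ring $E\otimes_FZ$ is a simple Ore domain, and its division ring of fractions is the only generic model of $\varnothing$. Let $i$ be the largest index of a nonempty $\Sigma$. By (ii) and Lemma~\ref{lem:coproduct}, the ring $A=P(E)=L'(E)\circ_{L'}P$ is determined. If $i$ is not active, then $U=A$. If $i$ is active, then $B=L(a)$ is determined as well, because $a$ is free over $L$. By the modular law, (G2), and \eqref{eq:df},
\[
I_A\cap I_B=I_P+R\,da+(I_E\cap I_L)=I_{P(a,b)}.
\]
Hence $U=A\circ_{P(a,b)}B$ is determined.
\end{proof}

We denote the generic model by $U_{\Sigma,\lambda}$ when it exists.

\begin{lemma}\label{lem:level}
Suppose that $U_{\Sigma,\lambda}$ exists.
\begin{enumerate}[label=(\roman*)]
\item The model $U_{\Sigma,\lambda+1}$ exists. Expressions over $L_\Sigma$ that are defined, are nonzero, or form a regular family at level $\lambda$ have the same property at level $\lambda+1$.
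\item Suppose that $0\notin\Sigma$, and let $y$ be an expression over $L_\Sigma$ whose value in $U_{\Sigma,\lambda}$ lies outside $L_\Sigma$. For all large $\mu$, the subfield $L=Z_\mu L_\Sigma$ of $U_{\Sigma,\mu}$ satisfies $y\notin L$ and $L\cap yLy^{-1}=Z_\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{lem:shrink}, regular families stay regular in $U_{\Sigma,\lambda}(c)$. Apply Lemma~\ref{lem:deform} to this model and to $(f_i)_{i\in\Sigma}$. In the resulting model, $E$ and $Z_{\lambda+1}L_\Sigma$ generate a generic model with the stated properties.

(ii) By (i), we have $y\notin L_\Sigma$ at all later levels. By Lemma~\ref{lem:shrink}(ii), the degree of the purely inseparable closure of $Z_\mu$ in $Z_\mu L_\Sigma$ decreases strictly until it is $1$. So, for large $\mu$, the field $\widetilde L=Z_{\mu-1}L_\Sigma(c)$ contains no proper purely inseparable extension of $Z_\mu$. By Lemma~\ref{lem:shrink}(i) and Lemma~\ref{lem:deform}(ii), the model of $\widetilde L$ constructed in (i) satisfies $ky\ne yk'$ for all $k\in\widetilde L\setminus Z_\mu$ and $k'\in\widetilde L$. As $L\subseteq\widetilde L$ and $\widetilde L\ne Z_\mu$, both assertions follow.
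\end{proof}

\subsection{Existence}\label{ss:exist}

We call a system \textit{admissible} if each active index $i$ has a level $\lambda_i$ with the following properties: the model $U_{\Sigma_i,\lambda_i}$ exists, $y_i$ and $s_i$ are defined in it, $s_i\ne0$, and $y_i$ is $m_i$-large over $Z_{\lambda_i}L_{\Sigma_i}$. The main point of the next proof is that $y_i$ then stays $n_i$-large, however many other equations are imposed. The indeterminates $\Xi$ are reserved for showing this.

\begin{proposition}\label{prop:exist}
In an admissible system, $U_{\Sigma,\lambda}$ exists whenever $\Sigma$ is closed and $\lambda\ge\lambda_i$ for all active $i\in\Sigma$.
\end{proposition}

\begin{proof}
In the situation of \eqref{eq:notation}, suppose that $i$ is not active and that $U_{\Sigma',\lambda}$ exists. Then $U_{\Sigma',\lambda}\circ_{L'}L$ is a generic model of $\Sigma$, since $I_E\cap I_L=I_E\cap I_{L'}$ there. So indices that are not active can always be added.

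By Lemma~\ref{lem:unique}(i), it suffices to treat closed sets containing $0$. For an active index $j$, let $w_{j1},w_{j2},\ldots$ be the words \eqref{eq:words} formed from $y_j$, $m_j$, and $\Xi$. We prove by induction on $|\Sigma|$ that $U_{\Sigma,\lambda}$ exists and has the following property.
\begin{enumerate}[label=($*$)]
\item If $j$ is active, $\Sigma_j\subseteq\Sigma$, and $\lambda\ge\lambda_j$, then the $w_{jk}$ with $k\ge1$ and the $f_i$ with $i\in\Sigma$ form a regular family.
\end{enumerate}
By (G2), property $(*)$ implies that $w_{j1}$ is free over $ZL_\Sigma$. Hence $y_j$ is $n_j$-large over $ZL_\Sigma$, by Lemma~\ref{lem:test}.

\emph{Step 1: construction of the model.} Let $i$ be the largest index of $\Sigma$. We may assume that it is active. We use \eqref{eq:notation}, and we write $a=a_i$, $b=b_i$, and $\theta=\theta_N$. By induction, $y_i$ is $n_i$-large over $L'$. By \eqref{eq:fresh} and Lemma~\ref{lem:words}, the elements $a$ and $b$ of $A=U_{\Sigma',\lambda}\circ_{L'}P$ are free over $P$. Let $B=L\circ_ZZ(x)$, where $x$ is an indeterminate. By Lemma~\ref{lem:conjugate}(ii), the elements $x$ and $\theta x\theta^{-1}$ are also free over $P$. We identify them with $a$ and $b$, and we put
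\[
U=A\circ_{P(a,b)}B.
\]
Then (G1) holds. By \eqref{eq:df}, we have $I_A\cap I_B=I_P+R\,da+R\,\partial f_i$. Since $\partial f_i\in I_L$ and $a$ is free over $L$, it follows that $I_A\cap I_L=I_P+R\,\partial f_i$. Intersecting with $I_E$ and using $I_E\cap I_P=\fR_{\Sigma'}$, we obtain (G2).

\emph{Step 2: verification of} (G3). Let $\Gamma$ and $j$ be as in (G3). We may assume that $\Gamma$ contains $0$ and $i$. If $j=i$, it suffices to note that $\partial a$ and $\partial f_i$ are independent modulo $I_P\supseteq\fR_{\Sigma'}$.

Let $j\ne i$. The set $\Delta=\Gamma\setminus\{i,j\}$ is closed and contains the supports of $i$ and $j$. By (G3) for $\Sigma'$, the family consisting of $a_j$ and the $f_k$ with $k\in\Gamma\setminus\{i\}$ is regular. Its derivatives generate a left ideal
\[
\fN\subseteq R\,\partial a_j+R\,\partial b_j+I_{ZL_\Delta}
\]
defined over $U_{\Sigma',\lambda}$. By induction, $y_j$ is $n_j$-large over $ZL_\Delta$. In view of \eqref{eq:fresh} and Lemma~\ref{lem:unique}(ii), we may apply Lemma~\ref{lem:words} to the words of $j$ over $U_{\Delta,\lambda}$, with $x=y_i$ and the left ideal $I_{ZL_\Delta}$. It shows that $\partial y_i\in\fN$ would force $\partial y_i\in I_{ZL_\Delta}$. This is impossible, since $y_i\notin L'$. So $\partial y_i\notin\fN$. Now Lemma~\ref{lem:words}, applied to the words of $i$ and to $\fN$, shows that $r\,\partial f_i\in\fN$ only for $r=0$. This proves (G3).

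\emph{Step 3: verification of $(*)$.} Suppose first that $\Sigma=\Sigma_j\cup\{0\}$. At level $\lambda_j$, the model of $\Sigma$ is the field coproduct described at the start of the proof. There $(*)$ holds for $j$, by Lemma~\ref{lem:words} applied to the tower $\Xi$ and the left ideal $I_{Z_{\lambda_j}L_{\Sigma_j}}\supseteq\fR_\Sigma$. Lemma~\ref{lem:level}(i) carries it to level $\lambda$.

Otherwise, let $i$ now be the largest index of $\Sigma$ outside $\Sigma_j\cup\{0\}$. The set $\Sigma'=\Sigma\setminus\{i\}$ is closed and satisfies $(*)$, so we may assume that $i$ is active. We must show that $\partial f_i$ is independent modulo $\fN=\fR_{\Sigma'}+\sum_kR\,\partial w_{jk}$. By Lemma~\ref{lem:words}, it suffices to show that $\partial y_i\notin\fN$. Suppose that, in the model $U_{\Sigma',\lambda}$,
\[
\partial y_i\equiv{\textstyle\sum_{k=1}^q}\,r_k\,\partial w_{jk}\pmod{\fR_{\Sigma'}}.
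\]
By Lemma~\ref{lem:unique}(ii), this model is a field coproduct of $U_{\Sigma'\setminus\{0\},\lambda}$ and $L'$. So every permutation of $\Xi$ extends to an automorphism fixing the first factor. Choose a permutation that takes $w_{jk}$ to $w_{j,k+q}$ for all $k\le q$. The induced automorphism of $R$ fixes $\partial y_i$ and preserves $\fR_{\Sigma'}$. Apply it to the congruence and subtract. Then $(*)$ for $\Sigma'$ shows that all $r_k$ vanish. Hence $\partial y_i\in\fR_{\Sigma'}\subseteq I_{L'}$, which contradicts $y_i\notin L'$.
\end{proof}

\section{Proofs of the theorems and complements}\label{sec:proof}

We now assemble the ring $D$ from the models of \S\ref{sec:systems}. The converse is proved in \S\ref{ss:converse}, independently of the construction.

\subsection{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{Theorem 1.1}}

After adjoining an indeterminate to $E$ and using the remark following (F3), we may assume that $E$ is noncommutative with center $F$, still with $|E|\le\kappa$. List all pairs $(y,s)$ of expressions over $K$ in a sequence of length $\kappa$.

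Starting from the indices in (S1), we build an admissible system by treating the pairs in turn. Each step adjoins finitely many elements of $K$. By \eqref{eq:many}, towers of every finite length therefore remain available. To treat $(y,s)$, first append, if necessary, an index that is not active, so that $y$ and $s$ become expressions over $L_\Sigma$ for some closed $\Sigma$ omitting $0$. Suppose that at some level both are defined in the generic model of $\Sigma$, with $y\notin L_\Sigma$ and $s\ne0$. By Lemma~\ref{lem:level} and Proposition~\ref{prop:large}, there are a later level $\mu$ and an integer $m$ such that $y$ is $m$-large over $Z_\mu L_\Sigma$. In this case, we append an active index $i$ with
\[
(\Sigma_i,y_i,s_i,m_i,\lambda_i)=(\Sigma,y,s,m,\mu).
\]
We choose its tower first, and then a support containing $\Sigma$ that satisfies (S2). Otherwise we append nothing more.

Fix a nonprincipal ultrafilter on the set of levels. For each closed $\Sigma$ omitting $0$, the models $U_{\Sigma,\lambda}$ exist for all large $\lambda$ by Proposition~\ref{prop:exist}. Let $D_\Sigma$ be the division ring generated by $E$ and $L_\Sigma$ in their ultraproduct. By Lemma~\ref{lem:unique}, the rings $D_\Sigma$ form a directed system. Its limit $D$ is a division $F$-algebra generated by $E$ and $K$. By Lemma~\ref{lem:level}(i), an expression is defined, nonzero, or zero in $D$ exactly when it is so at all large levels.

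Let $y\in D\setminus K$ be given by an expression over $L_\Sigma$. We claim that its value in some $U_{\Sigma,\lambda}$ lies outside $L_\Sigma$. Otherwise it has a value $l_\lambda\in L_\Sigma$ for all large $\lambda$. The expression $y-l_{\lambda+1}$ vanishes at level $\lambda+1$, hence at level $\lambda$. So $l_\lambda$ is constant and $y\in K$, a contradiction.

(i) Let $s\in D^\times$. By the claim, the pair $(y,s)$ received an active index. By \eqref{eq:f}, we have $s=\theta_Nw_1\theta_N^{-1}w_2^{-1}$ in $D$. This is a product of $K^\times$-conjugates of $y$ and of $y^{-1}$.

(ii) Suppose that $ky=yk'$ with $k,k'\in K$, and choose $\Sigma$ so that $L_\Sigma$ also contains $k$ and $k'$. By the claim and Lemma~\ref{lem:level}(ii), we have $k\in Z_\mu$ for all large $\mu$. So $k\in F$ by \eqref{eq:meet}. Thus $K\cap yKy^{-1}=F$. In particular, $yK^\times y^{-1}$ contains an element outside $K$, and (i) gives the generation assertion.

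Since $E$ is noncommutative, we have $D\ne K$. A central element of $D$ lies in $K$ by (ii), and then in $K\cap yKy^{-1}=F$. Hence $D$ has center $F$. It is centrally infinite because $K/F$ is transcendental.

(iii) The maximality of $K^\times$ follows from (i). Also by (i), a proper normal subgroup of $D^\times$ lies in $K^\times$. It then lies in $F^\times$ by (ii). So $D^\times/F^\times$ is simple. It is nonabelian, since $K^\times$ is not normal in $D^\times$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (i), let $F$ be the center of the given ring $E$, and let $K$ be a rational function field over $F$ in $|E|+\aleph_0$ variables. For (ii), let $E=F$ be the algebraic closure of the prime field in $K$. Since $F$ is countable and $K/F$ is not finitely generated, condition (b) holds.
\end{proof}

\subsection{Proof of \texorpdfstring{Theorem~\ref{thm:converse}}{Theorem 1.2}}\label{ss:converse}

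An abelian maximal subgroup generates a field $K\ne D$, so it equals $K^\times$. It is not central, since otherwise $D^\times$ would be abelian. For $k\in K\setminus F$, maximality gives
\begin{equation}\label{eq:centralizer}
C_D(k)=K.
\end{equation}
Hence $F\subsetneq K$. If such a $k$ were algebraic over $F$, then (F3) would give $K=F(k)$ and $[D:F]=[K:F]^2<\infty$. This proves (a).

Suppose now that $K$ is uncountable and separable over $F$, and that $K=F(X)$ with $|X|<|K|$. Then $|F|=|K|$, and $K/F$ is regular by (a). Fix $y\in D\setminus K$. Let $D_0$ be the division ring generated by $X$ and $y$, let $F_0$ be its center, and let $K_0=F_0(X)$. The field $F_0$ centralizes $K$ and $y$, so $F_0\subseteq F$. The simple ring $A=D_0\otimes_{F_0}F$ embeds in $D$. It is a directed union of Noetherian domains, hence an Ore domain, and its division ring of fractions is $D$. Similarly, $K$ is the field of fractions of $K_0\otimes_{F_0}F$, so $K_0/F_0$ is regular.

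Since $|F_0|<|F|$, some $t\in F$ is transcendental over $F_0$. Choose a valuation $v$ on $F$ that is trivial on $F_0$ and has $v(t)>0$, and let $\overline F$ be its residue field. Using an $F_0$-basis $(e_\nu)$ of $D_0$, define $v(\sum e_\nu\otimes\alpha_\nu)=\min v(\alpha_\nu)$ on $A$. This function does not depend on the basis, so it is invariant under left multiplication by $D_0^\times$. Moreover, $D_0\otimes_{F_0}\overline F$ is a free left module over the domain $K_0\otimes_{F_0}\overline F$. Therefore
\begin{equation}\label{eq:mult}
v(uz)=v(u)+v(z)\quad\text{for }u\in K_0\otimes_{F_0}F\text{ and }z\in A.
\end{equation}

Let $G$ consist of those $g\in D^\times$ for which there is a nonzero right ideal $I$ of $A$ with $gI\subseteq A$ and $v(gz-z)>v(z)$ for all nonzero $z\in I$. Any two nonzero right $A$-submodules of $D$ have nonzero intersection. It follows that $G$ is a subgroup, and by \eqref{eq:mult} it is normalized by $K^\times$. It contains $1+ty\notin K$. By maximality, $D^\times=K^\times G$. So $G$ is normal in $D^\times$ with abelian quotient.

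Take $k\in X\setminus F$. The commutator $s=yky^{-1}k^{-1}$ then lies in $G$. On the other hand, $s-1\in D_0^\times$ by \eqref{eq:centralizer}, so $v(sz-z)=v(z)$ for all $z\in A$. This contradiction proves (b). \qed

\begin{remark}\label{rem:union}
Let $D$ and $K$ be as in Theorem~\ref{thm:converse}, and take $k\in K\setminus F$ and $y\in D\setminus K$. By \eqref{eq:centralizer}, the center of the division ring generated by $k$ and $y$ lies in $F$. As $k$ is transcendental over $F$, this ring is centrally infinite. Thus $D$ is never a directed union of centrally finite division rings.
\end{remark}

\end{document}
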